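\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mo}{\mathfrak{M}_{\zeta_0}}
\newcommand{\Mi}{\mathfrak{M}_{\zeta_\infty}}
\newcommand{\Hk}{\mathfrak{P}}
\newcommand{\Qt}{\mathfrak{Q}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sK}{\mathsf{K}}
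\newcommand{\st}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Quiver varieties and the quantum Frenkel-Kac construction\\ in all types and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nagao proved, in type $A$ and at level one, that Nakajima's action of an affine Lie algebra on the cohomology of quiver varieties is the Frenkel-Kac action built from Hilbert schemes.
We extend this comparison to all types $ADE$, all levels and all degrees, and we lift it to the quantum affine algebra acting on equivariant $K$-theory.
After wall crossing, all Drinfeld generators are expressed by Quot schemes along the exceptional curves.
At level one the expressions are the vertex operators of Frenkel-Kac and Frenkel-Jing.
\end{abstract}

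\tableofcontents

\section{Introduction}

This paper compares two families of operators on quiver varieties of affine type.

\medskip

Let $\Gamma\subset SL_2(\C)$ be a nontrivial finite subgroup and $\hat\g$ the corresponding affine Lie algebra. Let $M$ be the minimal resolution of $\C^2/\Gamma$, with exceptional curves $C_i$. Fix a dominant weight $\Lambda$ of level $\ell>0$.

For the standard stability parameter $\zeta_0$, Hecke correspondences give an action of $\hat\g$ on the cohomology of the quiver varieties with framing $\Lambda$, and an action of $U_q(\hat\g)$ on their equivariant $K$-theory (\cite{N98}, \cite{N01}). For another parameter $\zeta_\infty$, the quiver varieties parametrize framed torsion free sheaves of rank $\ell$ on $M$ (\cite{N07}). Their cohomology carries the Heisenberg operators of Nakajima, Grojnowski and Baranovsky (\cite{N99}, \cite{Ba}).

The two families of varieties are diffeomorphic. Nagao \cite{Nag} treated the case where $\Gamma$ is cyclic and $\Lambda=\Lambda_0$. He showed that, in the middle degree, the diffeomorphism carries the first action to the one obtained from the Heisenberg operators by the construction of Frenkel and Kac \cite{FK}.

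\medskip

We prove a comparison theorem for every $\Gamma$ and every $\Lambda$, in the whole cohomology and in localized equivariant $K$-theory. Let $\Phi$ be the composition of the wall crossing maps from $\zeta_0$ to $\zeta_\infty$. In ordinary cohomology it is the map induced by the diffeomorphism. Consider pairs of sheaves $E\supset E'$ such that $E/E'$ is a sheaf of rank $r$ on $C_i$. They define a generating series $\sF^r_i(z)$ of operators. We show that
\[
\Phi^{-1}\sF^0_i(z)\Phi=\exp\Big(\sum_{n>0}\frac{q^{-n\ell/2}h_{i,-n}}{[n]}z^n\Big),\qquad
\Phi\,x^-_i(z)\,\Phi^{-1}=\sF^0_i(qz)^{-1}\sF^1_i(z),
\]
where $h_{i,n}$ and $x_i^\pm(z)$ are the Drinfeld generators, and $q=1$ in cohomology. The transposed correspondences give $h_{i,n}$ ($n>0$) and $x_i^+(z)$. The lattice in the affine braid group acts, up to sign, by tensoring with line bundles (Theorem \ref{main}).

At level one these formulas are the Frenkel-Jing vertex operators \cite{FJ} (Corollary \ref{levelone}). In cohomology, at any level, the $h_{i,n}$ become Baranovsky's operators and $x_i^\pm(z)^\ell/\ell!$ become the Frenkel-Kac vertex operators (Theorem \ref{mainH}). The last statement contains Nagao's theorem, up to the choice of sign conventions.

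\medskip

Several works are close to ours. DeHority \cite{DH} identifies quiver-theoretic actions with vertex operators in the cohomology of moduli of rank one sheaves, for $ADE$ configurations on certain K3 surfaces. Diaconescu, Porta, Sala, Schiffmann and Vasserot \cite{DPSSV} describe the cohomological Hall algebra of sheaves on the exceptional divisor as a limit along translations. They match line bundles with braid operators, and they obtain Hall algebra counterparts of our formulas for the creation operators at $q=1$. Frenkel, Jing and Wang \cite{FJW} and Cautis and Licata \cite{CL} construct quantum vertex operators at level one through wreath products. To our knowledge, the comparison with Nakajima's action at higher level, and its $K$-theoretic form, are new. We work with $K$-groups only. We do not prove a categorical statement, and we do not compare our operators with those of \cite{FJW} and \cite{CL}.

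\medskip

Nagao's proof uses isolated fixed points of a symplectic circle action, which are not available in types $D$ and $E$. Our method is to move far away in the weight lattice, an idea also present in \cite{DPSSV}. For sufficiently antidominant weights no wall separates $\zeta_0$ from $\zeta_\infty$. There each Quot scheme is a fibre product of Hecke correspondences, so it acts as one monomial in the Chevalley generators. An identity of Garland and Chari-Pressley evaluates this monomial. Translations then bring the result back to all weights.

\medskip

We fix notations in \S\ref{pre} and do the algebraic computation in \S\ref{alg}. In \S\ref{geo} we identify the Quot schemes with fibre products of Hecke correspondences. In \S\ref{rep} we construct $\Phi$ and prove the main theorem. The Heisenberg operators in cohomology are treated in \S\ref{coh}.

\section{Preliminaries}\label{pre}

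\subsection{Notations for roots and weights}

\subsubsection{}
Let $I$ be the vertex set of the McKay graph of $\Gamma$, where $0$ is the trivial representation. The letter $j$ denotes an element of $I$, and $i$ an element of $I_0=I\setminus\{0\}$. Let $\g$ be the simple Lie algebra with diagram $I_0$. Let $Q$ be its root lattice, $\omega_i$ its fundamental weights, and $\rho=\sum\omega_i$. The affine root lattice is $\hat Q=Q\oplus\Z\delta$. We regard dimension vectors of $\Gamma$-modules as elements of $\hat Q$.

Fix a $\Gamma$-module $W\neq0$. Put $\Lambda=\sum(\dim W_j)\Lambda_j$ and $\ell=(\Lambda,\delta)=\dim W$. A {\bf weight} is an element $\mu=\Lambda-v$ with $v\in\hat Q$, and $v$ always has this meaning. The integer
\[
d(\mu)=\tfrac12\big((\Lambda,\Lambda)-(\mu,\mu)\big)
\]
is invariant under the affine Weyl group. For a real root $\gamma$ we have
\begin{equation}\label{d}
d(\mu+k\gamma)=d(\mu)-k(\mu,\gamma)-k^2 .
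\end{equation}
Translations act by $t_\xi\mu=\mu+\ell\xi-\big((\mu,\xi)+\frac{\ell}{2}(\xi,\xi)\big)\delta$. For $\xi\in2Q$, for example $\xi=4\rho$, they preserve $\mu$ modulo $2\hat Q$. We write $\mu^N=t_{-8N\rho}\,\mu$.

\subsubsection{}
We call $\mu$ {\bf deep} if $0\le d(\mu)\le-(\mu,\alpha_i)$ for all $i\in I_0$. If $d(\mu)\ge0$, then $\mu^N$ is deep for $N\gg0$. By \eqref{d}, a deep weight satisfies
\begin{equation}\label{deep}
d(\mu+k\delta-\alpha)<0\qquad\text{for all $k\ge0$ and all positive roots $\alpha$ of $\g$.}
\end{equation}

\subsection{Chains and signs}\label{chain}

Fix a bimultiplicative map $\eps\colon Q\times Q\to\{\pm1\}$ with $\eps(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. Extend it to $\hat Q$ by $\eps(\delta,\cdot)=\eps(\cdot,\delta)=1$.

A {\bf chain} for $i$ is a sequence $j_1=0,\ j_2,\ldots,j_s\in I_0$ such that every $\beta_k=\alpha_{j_1}+\cdots+\alpha_{j_k}$ is a real root and $\beta_s=\delta-\alpha_i$. Chains exist, because one can descend from the highest root $\theta$ to $\alpha_i$ through positive roots. Note that $(\beta_{k-1},\alpha_{j_k})=-1$ for $2\le k\le s$. We put
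\[
o(i)=\prod_{k=2}^s\eps(\alpha_{j_k},\beta_{k-1}).
\]

\begin{lem}
The sign $o(i)$ is independent of the chain, and $o(i)=-o(i')$ if $i$ and $i'$ are adjacent.
\end{lem}
\begin{proof}
Take root vectors of $\g$ with $[E_\alpha,E_\beta]=\eps(\alpha,\beta)E_{\alpha+\beta}$ (\cite{Kac} \S7.8). Then
\[
\mathrm{ad}E_{\alpha_{j_s}}\cdots\mathrm{ad}E_{\alpha_{j_2}}(E_{-\theta})=o(i)E_{-\alpha_i}.
\]
At each step the highest nonvanishing divided power is applied. So the left side is the standard extremal vector of weight $-\alpha_i$, which does not depend on the chain (\cite{Lu} \S28.1). For adjacent $i,i'$, choose chains which agree up to $\beta=\delta-\alpha_i-\alpha_{i'}$. Then $o(i)o(i')=\eps(\alpha_i+\alpha_{i'},\beta)=-1$.
\end{proof}

From now on a chain is fixed for each $i$.

\subsection{Notations for correspondences}\label{corr}

Let $L=\C^2$ be the standard $\Gamma$-module. Let $\T$ be a maximal torus of $GL_\Gamma(L)\times GL_\Gamma(W)$, and let $\hbar$ be the character $(\wedge^2L)^{-1}$. We treat two theories at once.
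\begin{itemize}
\item[(H)] $\HH(X)=H^*_\A(X,\C)$ for any subtorus $\A\subset\T$, possibly trivial. Here $q=1$.
\item[(K)] $\HH(X)=K_\T(X)\otimes_{R(\T)}\mathbb F$, where $\mathbb F$ is the fraction field of the group algebra of $\Hom(\T,\C^*)\otimes\mathbb Q$. Here $q=\hbar^{1/2}$.
\end{itemize}
In case (K) we have $\HH(X)=K(X^\T)\otimes\mathbb F$. On each component of $X^\T$ a line bundle acts as a character times a unipotent operator. It therefore has a canonical square root, compatible with products and pullbacks.

Let $X,X'$ be smooth. Let $Z\subset X\times X'$ be an invariant closed subscheme of pure dimension whose projections $p,p'$ are proper. We define $[Z]\colon\HH(X)\to\HH(X')$ as follows. In case (H) it is the convolution with the fundamental cycle. In case (K) we require $Z$ to be a local complete intersection and put
\[
[Z](u)=p'_*\big(\omega_{p'}^{1/2}\otimes p^*u\big),
\]
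where $\omega_{p'}$ is the relative dualizing sheaf. This is the symmetrization used in \cite{NO}. The transpose of $Z$ is denoted by ${}^tZ$.

Suppose that $Z$ is the fibre product of smooth correspondences $Z_1,\ldots,Z_m$ and has the expected dimension. Then $Z$ is a local complete intersection and the fibre product is Tor-independent. Relative dualizing sheaves multiply, so
\begin{equation}\label{comp}
[Z]=[Z_m]\cdots[Z_1].
\end{equation}

\section{Quantum affine algebras}\label{alg}

The aim of this section is to express the Drinfeld generators and the lattice operators, on deep weight spaces, by monomials in the Chevalley generators.

\subsection{Braid group and Drinfeld generators}

\subsubsection{}
Let $U$ be $U_q(\hat\g)$, with generators $e_j,f_j,K_j^{\pm1}$ and with the central element $C^{1/2}$ set equal to $q^{\ell/2}$. For $q=1$ we mean the enveloping algebra at level $\ell$, and $K_j=1$. As usual $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $x^{(n)}=x^n/[n]!$.

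In this section $\VV=\bigoplus_\mu\VV_\mu$ is any weight module such that $\VV_\mu=0$ when $d(\mu)<0$. It is integrable by \eqref{d}.

Let $T_j$ be Lusztig's operator $T''_{j,1}$, acting on $U$ and on $\VV$ (\cite{Lu} Chapters 5, 37, 39). These operators satisfy the braid relations, and $T_j(e_j)=-f_jK_j$. Write $R_j$ for $T_j^{-1}$ acting on $\VV$, so that $R_jxR_j^{-1}=T_j^{-1}(x)$ for $x\in U$. For $u\in\VV_\mu$ and $m=(\mu,\alpha_j)$ we have (\cite{Lu} 5.2.2)
\begin{equation}\label{R}
e_ju=0\ \Rightarrow\ R_ju=f_j^{(m)}u,\qquad f_ju=0\ \Rightarrow\ R_j^{-1}u=e_j^{(-m)}u .
\end{equation}

\subsubsection{}
Let $\xi\mapsto T_\xi$ be the homomorphism from the weight lattice of $\g$ to the extended braid group with $T_\xi=T_{t_\xi}$ for dominant $\xi$. It satisfies $T_i^{-1}T_{\omega_i}T_i^{-1}=T_{\omega_i-\alpha_i}$. By Beck's theorem \cite{Be}, in the normalization of \cite{BCP} Theorem 1, the elements
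\[
x^+_{i,k}=o(i)^kT_{\omega_i}^{-k}(e_i),\qquad x^-_{i,k}=o(i)^kT_{\omega_i}^{k}(f_i),
\]
together with certain $h_{i,n}$ ($n\ne0$), satisfy Drinfeld's relations. For $q=1$ they are $e_i\otimes t^k$, $f_i\otimes t^k$ and $h_i\otimes t^n$. We put $x_i^\pm(z)=\sum_kx^\pm_{i,k}z^{-k}$ and
\[
P_i(z)=\exp\Big(\sum_{n>0}\frac{q^{-n\ell/2}h_{i,-n}}{[n]}z^n\Big),\qquad
P^*_i(z)=\exp\Big(\sum_{n>0}\frac{q^{n\ell/2}h_{i,n}}{[n]}z^{-n}\Big).
\]
For $\xi\in Q$ let $Y_\xi$ be the operator $T_\xi^{-1}$ on $\VV$, and put $Y=Y_{8\rho}$. Then $Y$ maps $\VV_\mu$ to $\VV_{\mu^1}$, and
\begin{equation}\label{Y}
Yx^\pm_{i,k}Y^{-1}=x^\pm_{i,k\pm8},\qquad Yh_{i,n}Y^{-1}=h_{i,n}.
\end{equation}

\subsubsection{}\label{conj}
Put $g_i=-q^{-\ell}x^+_{i,-1}K_i$.

\begin{lem}
Let $X=R_{j_s}\cdots R_{j_2}$. Then $g_i=o(i)Xf_0X^{-1}$ and $Y_{\alpha_i}=R_iXR_0X^{-1}$ on $\VV$.
\end{lem}
\begin{proof}
Put $w'=t_{\omega_i}s_i$. Then $w'\alpha_i=\delta-\alpha_i$ and $T_{\omega_i}=T_{w'}T_i$. Hence $g_i=o(i)T_{w'}(f_i)$ and $T_{\alpha_i}^{-1}=T_i^{-1}T_{w'}T_i^{-1}T_{w'}^{-1}$.

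The roots $s_{j_2}\cdots s_{j_{k-1}}\alpha_{j_k}$ of $\g$ pair to $-1$ with $\alpha_0$, so they are positive. Thus $w=s_{j_2}\cdots s_{j_s}$ is reduced, and $T_w$ acts as $X^{-1}$. Since $w'^{-1}$ keeps all simple roots of $\g$ positive, we have $T_{ww'}=T_wT_{w'}$. Since $ww'\alpha_i=\alpha_0$, this element sends $f_i$ to $f_0$ and conjugates $T_i$ to $T_0$. Both formulas follow.
\end{proof}

\subsection{Explicit formulas on deep weights}

\subsubsection{}\label{mono}
\begin{prop}
Let $\mu$ be deep and $u\in\VV_\mu$.
\begin{enumerate}
\item[(i)] $g_i^{(n)}u=o(i)^nf_{j_s}^{(n)}\cdots f_{j_1}^{(n)}u$.
\item[(ii)] $Y_{\alpha_i}u=o(i)^mf_i^{(m+\ell)}g_i^{(m)}u$, where $m=(\mu,\delta-\alpha_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $x_1=f_0^{(n)}$ and $x_k=T_{j_k}^{-1}(x_{k-1})$. By Lemma \ref{conj} it suffices to show $x_ku=f^{(n)}x_{k-1}u$, where $e,f$ stand for $e_{j_k},f_{j_k}$.

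The element $T_{j_2}\cdots T_{j_{k-1}}(e)$ is a polynomial in the $e_{i'}$ with $i'\in I_0$, so it commutes with $f_0$. Hence $e$ commutes with $x_{k-1}$. By \eqref{deep} we have $fu=0$. Put $c=-(\mu,\alpha_{j_k})$ and $u'=x_{k-1}u$. Applying \eqref{R} twice gives
\[
x_ku=R_{j_k}x_{k-1}e^{(c)}u=f^{(n+c)}e^{(c)}u'.
\]
The vector $u'$ has $\mathfrak{sl}_2$-weight $n-c$ and is killed by $e^{c+1}$. So $u'=\sum_{a\le c}f^{(a)}u_a$, where $u_a$ is a highest weight vector of weight $n-c+2a$. Both $f^{(n+c)}e^{(c)}$ and $f^{(n)}$ kill the terms with $a<c$. Both send the term with $a=c$ to $\frac{[n+c]!}{[n]![c]!}f^{(n+c)}u_c$. This proves (i).

(ii) Put $\beta=\delta-\alpha_i$. Since $d(\mu+\beta)<0$, the vector $X^{-1}u$ is killed by $e_0$. So $XR_0X^{-1}u=o(i)^mg_i^{(m)}u$. This vector has weight $s_\beta\mu$. We have $s_\beta\alpha_i=2\delta-\alpha_i$, so it is killed by $e_i$ by \eqref{deep}, and $(s_\beta\mu,\alpha_i)=m+\ell$. Now apply \eqref{R} again.
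\end{proof}

\subsubsection{}\label{garland}
The next lemma is a special case of identities of Garland \cite{Ga} and Chari-Pressley \cite{CP}. We include a proof in our normalization. Fix $i$ and drop it from the notation. Put
\[
y_k=x^-_{-k},\qquad y(z)=\sum_{k\ge0}y_kz^k,\qquad \Pi^r_n=f^{(n+r)}g^{(n)}.
\]
Let $\equiv$ denote congruence modulo the right ideal $J=\sum_{k\ge1}x^+_{-k}U$.

\begin{lem}
Let $r\ge0$, and assume $r\le1$ or $q=1$. Then
\[
\sum_{n\ge0}\Pi^r_nz^n\equiv P(q^rz)\,y(z)^r/r! .
\]
\end{lem}
\begin{proof}
Write $P(z)=\sum P_nz^n$ and $b=P_1$. Drinfeld's relations give $h_{-n}J\subset J$ and
\[
[y_k,b]=[2]y_{k+1},\quad fy_1=q^{-2}y_1f,\quad [b,g]g=q^{-2}g[b,g],\quad y_kg-q^2gy_k=\vartheta_{k+1}.
\]
Here the $\vartheta_n$ are determined by $\sum_{k<n}q^kP_k\vartheta_{n-k}=[n]P_n$. In particular $\vartheta_1=b$. Induction on $m$ yields
\begin{align*}
[2]\big(f^{(m)}g-q^{2m}gf^{(m)}\big)&=q^mbf^{(m-1)}+q^{m-2}f^{(m-1)}b,\\
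[2]\big(fg^{(m)}-q^{2m}g^{(m)}f\big)&=q^mg^{(m-1)}b+q^{m-2}bg^{(m-1)}.
\end{align*}
Let $n,r\ge1$ and $\Xi=f^{(n+r-1)}bg^{(n-1)}$. Multiply the first identity, with $m=n+r$, by $g^{(n-1)}$ on the right. Multiply the second, with $m=n$, by $f^{(n+r-1)}$ on the left. We get
\begin{align*}
[2][n]\,\Pi^r_n&\equiv q^{n+r}b\,\Pi^r_{n-1}+q^{n+r-2}\Xi,\\
[2][n+r]\,\Pi^r_n&=[2]q^{2n}\Pi^{r-1}_nf+q^n\Pi^r_{n-1}b+q^{n-2}\Xi.
\end{align*}
Since $[n+r]-q^{-r}[n]=q^n[r]$, eliminating $\Xi$ gives
\begin{equation}\label{rec}
[r]\,\Pi^r_n\equiv q^n\Pi^{r-1}_nf+[2]^{-1}\,[\Pi^r_{n-1},b].
\end{equation}

We treat $r=0,1$ by induction on $n$. Suppose $\Pi^1_{n-1}\equiv\sum_{k<n}q^kP_ky_{n-1-k}$. Then
\[
[n]\Pi^0_n=\Pi^1_{n-1}g\equiv\sum_{k<n}q^kP_k\vartheta_{n-k}=[n]P_n,
\]
and \eqref{rec} gives $\Pi^1_n\equiv\sum_{k\le n}q^kP_ky_{n-k}$.

For $q=1$ the $y_k$ commute and $\frac z2[y(z),b]=y(z)-f$. So the coefficients of $P(z)y(z)^r/r!$ satisfy the recursion \eqref{rec}, with the same initial values.
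\end{proof}

\subsubsection{}\label{algthm}
\begin{thm}
Let $n,r\ge0$, with $r\le1$ or $q=1$. Assume that $\mu$ and $\mu'=\mu-n\delta-r\alpha_i$ are deep.
\begin{enumerate}
\item[(i)] On $\VV_\mu$, the element $o(i)^nf_i^{(n+r)}f_{j_s}^{(n)}\cdots f_{j_1}^{(n)}$ acts as the coefficient of $z^n$ in $P_i(q^rz)x_i^-(z)^r/r!$.
\item[(ii)] On $\VV_{\mu'}$, the element $o(i)^ne_{j_1}^{(n)}\cdots e_{j_s}^{(n)}e_i^{(n+r)}$ acts as the coefficient of $z^{-n}$ in $x_i^+(z)^rP^*_i(q^rz)/r!$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{deep}, $J\VV$ has no component of weight $\mu'$, and $x^-_{i,k}\VV_\mu=0$ for $k>0$. So (i) follows from Proposition \ref{mono} (i) and Lemma \ref{garland}.

Let $\Omega$ be the anti-automorphism which exchanges $e_j$ and $f_j$ and inverts $K_j$ and $q$. It sends $x^\pm_{i,k}$ to $x^\mp_{i,-k}$ and $h_{i,n}$ to $h_{i,-n}$ (\cite{Be}). Statement (ii) is (i) for the graded dual of $\VV$, made into a module through $\Omega$.
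\end{proof}

\section{Quiver varieties}\label{geo}

We now turn to geometry. The main result of this section is Theorem \ref{geothm}: between deep weights, a Quot scheme along $C_i$ is a fibre product of Hecke correspondences along the chain for $i$.

\subsection{Quiver varieties}

\subsubsection{}
A {\bf framed module} is a $\Gamma$-module $V$ with equivariant maps $B\colon L\otimes V\to V$, $a\colon W\to V$ and $b\colon\wedge^2L\otimes V\to W$ such that $[B_1,B_2]+ab=0$. It gives a complex
\[
\hbar^{-1}V\longrightarrow\tilde V=L\otimes V\oplus W\longrightarrow V .
\]
Maps of framed modules are understood to be the identity on $W$. Replacing $W$ by $0$ we get {\bf unframed modules}. Let $S_j$ be the simple unframed module of dimension $\alpha_j$.

Let $\zeta$ be a real linear form on $\hat Q$. A framed module is $\zeta$-semistable if $\zeta\le0$ on its unframed submodules and $\zeta\ge0$ on its unframed quotients. Suppose that $\zeta$ vanishes on no root $0<\gamma\le v$. Then semistable modules of dimension $v$ are stable, and they have a fine moduli space $\M_\zeta(\mu)$. It depends only on the signs of $\zeta$ on these roots. It is empty, or smooth and connected of dimension $2d(\mu)$ (\cite{N94}, \cite{CB}). It has a $\T$-action and tautological bundles $\V_j$.

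Let $\zeta_0$ be negative on all $\alpha_j$. Then $\zeta_0$-stability means that $V$ is generated by $W$. Let $\zeta_\infty$ be negative on all $\alpha_i$ ($i\in I_0$), with $\zeta_\infty(\delta)$ negative and sufficiently close to $0$ in terms of $v$.

\subsubsection{}\label{refl}
Let $\zeta$ lie in the Weyl group orbit of $\zeta_0$, with $\zeta(\alpha_j)<0$. Then $\tilde\V_j\to\V_j$ is surjective, and we denote its kernel by $\K_j$. Replacing $\V_j$ by $\hbar\K_j$ defines the {\bf reflection functor} (\cite{N03}), an equivariant isomorphism
\[
\sigma_j\colon\M_\zeta(\mu)\longrightarrow\M_{s_j\zeta}(s_j\mu).
\]

The ring $\HH(\Mo(\mu))$ is generated by the Chern classes, respectively the Schur functors, of the $\V_j$ and their duals. In case (H) this is \cite{MN} Theorem 1.2 and Corollary 1.5. In case (K) it follows from the Koszul resolution of the diagonal (\cite{N01} \S7.3), because the fixed locus is compact. Reflection functors carry this property to the whole orbit of $\zeta_0$.

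\subsubsection{}\label{gallery}
Repeat a reduced word for $t_{4\rho}$ periodically to get a sequence $k_1,k_2,\ldots$ in $I$. The words $w_a=s_{k_1}\cdots s_{k_a}$ are reduced. The roots $\gamma_a=w_{a-1}\alpha_{k_a}$ run through all $k\delta-\alpha$ with $k\ge1$ and $\alpha$ a positive root of $\g$ (cf.\ \cite{BCP} Lemma 1.1). Among the positive roots, $w_a\zeta_0$ is positive exactly on $\gamma_1,\ldots,\gamma_a$. Hence $\M_{w_a\zeta_0}(\mu)=\Mi(\mu)$ for $a\gg0$.

\begin{lem}
Let $\gamma=w\alpha_j$ be positive and $d(\mu+\gamma)<0\le d(\mu)$. Then $w\zeta_0$ and $ws_j\zeta_0$ have the same stable modules of weight $\mu$. In particular, $\Mo(\mu)=\Mi(\mu)$ if $\mu$ is deep.
\end{lem}
\begin{proof}
Take $\zeta$ in the interior of the common face of the two chambers. The only positive root on which it vanishes is $\gamma$. So a strictly $\zeta$-semistable module has a stable framed Jordan-H\"older factor of weight $\mu+k\gamma$ with $k\ge1$. Stable modules of this weight form a smooth space of dimension $2d(\mu+k\gamma)$ (see \cite{N09} \S2 for both facts). This number is negative by \eqref{d}. Hence there is no strictly semistable module, and stability does not change across the face. The last assertion follows from \eqref{deep}.
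\end{proof}

\subsection{Hecke correspondences ($\zeta_0$-case)}\label{hecke}

A map $V'\to V$ of $\zeta_0$-stable modules is surjective, and it is unique if it exists. For $\mu'=\mu-n\alpha_j$, the pairs $(V,V')$ admitting such a map form the {\bf Hecke correspondence}
\[
\Hk_j^{(n)}\subset\Mo(\mu)\times\Mo(\mu').
\]
It is smooth of dimension $d(\mu)+d(\mu')$ (\cite{N01} \S5). Over $\Mo(\mu)$ it parametrizes rank $n$ quotients of $\K_j$ which kill the image of $\hbar^{-1}\V_j$. Over $\Mo(\mu')$ it parametrizes rank $n$ subbundles of $\V_j$ which map to zero in $\hbar\K_j$. Counting dimensions, we see that in both descriptions it is the zero locus of a regular section on a Grassmann bundle.

\begin{lem}
Assume $d(\mu+\alpha_j)<0\le d(\mu)$ and put $m=(\mu,\alpha_j)$. Then $\Hk^{(m)}_j$ is the graph of $\sigma_j^{-1}\colon\Mo(\mu)=\M_{s_j\zeta_0}(\mu)\to\Mo(s_j\mu)$.
\end{lem}
\begin{proof}
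A module in $\Mo(\mu)$ does not contain $S_j$, since $\Mo(\mu+\alpha_j)$ is empty. So $\hbar^{-1}\V_j$ is a subbundle of $\K_j$ of corank $m$, and $\Hk^{(m)}_j\to\Mo(\mu)$ is an isomorphism. The module $V'$ over $V$ has $V'_j=\tilde V_j/\hbar^{-1}V_j$. Therefore $\sigma_jV'=V$.
\end{proof}

\subsection{Sheaves on the minimal resolution ($\zeta_\infty$-case)}

\subsubsection{}\label{sheaves}
Regard $M$ as the $\Gamma$-Hilbert scheme, with tautological bundle $\RR$. For the component $\RR_j$, the restriction $\RR_j|_{C_i}$ is trivial if $j\neq i$, and is the sum of $\OO(1)$ and a trivial bundle if $j=i$ (\cite{GV}). The functor $\mathrm R\Gamma(\RR\otimes-)$ is an equivalence from compactly supported complexes on $M$ to complexes of unframed modules (\cite{KV}). Let $\Psi$ be its inverse. Thus $\Psi(S_i)=\OO_{C_i}(-1)$. A sheaf on $C_i$ of rank $r$ and Euler characteristic $n$ corresponds to the dimension vector $n\delta+r\alpha_i$.

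Let $\tilde M=M\cup l_\infty$ be the orbifold compactification. We use the following result.

\begin{thm}[\cite{N07}]
The union of the $\Mi(\mu)$ is the fine moduli space of torsion free sheaves $E$ on $\tilde M$ which are framed along $l_\infty$ by the bundle associated with $W$. The sheaf attached to $V$ is the only cohomology of a complex
\[
\Hom_\Gamma(\RR,\hbar^{-1}V)(-l_\infty)\to\Hom_\Gamma(\RR,\tilde V)\to\Hom_\Gamma(\RR,V)(l_\infty)
\]
in degrees $-1,0,1$. Conversely $V=H^1(E\otimes\RR(-l_\infty))$, and the other cohomology groups vanish.
\end{thm}

Both constructions are functorial and equivariant, and they apply to flat families. The complex is exact in $(V,W)$. For an unframed module $Z$ it represents $\Psi(Z)[-1]$. It also shows that $E$ has rank $\ell$ and $c_1(E)\cdot C_i=-(\mu,\alpha_i)$.

\subsubsection{}\label{quot}
For $\mu'=\mu-n\delta-r\alpha_i$ with $r\geq0$, let
\[
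\Qt^r_{i,n}\longrightarrow\Mi(\mu)\times\Mi(\mu')
\]
be the scheme of pairs $E\supset E'$ such that $E/E'$ is an $\OO_{C_i}$-module of rank $r$ and Euler characteristic $n$. This is a relative Quot scheme of the restriction of the universal sheaf to $C_i$.

For $\xi=\sum\xi_i\alpha_i\in Q$, let $\tau_\xi$ be the operation of tensoring by $\OO(-\sum\xi_iC_i)$. Put $\tau=\tau_{8\rho}$. The sheaf $E|_{C_i}$ has rank $\ell$ and Euler characteristic $m=(\mu,\delta-\alpha_i)$. Hence $\tau_\xi$ is an isomorphism $\Mi(\mu)\to\Mi(t_{-\xi}\mu)$. Directly from the definitions,
\begin{gather}
(\tau\times\tau)\,\Qt^r_{i,n}=\Qt^r_{i,n+8r},\label{cov}\\
(E,E')\in\Qt^\ell_{i,m-k}\iff(E',E(-C_i))\in\Qt^0_{i,k},\label{dual}
\end{gather}
and both hold in families. In particular $\Qt^\ell_{i,m}$ is the graph of $\tau_{\alpha_i}$.

\subsection{Comparison of the correspondences}

\subsubsection{}\label{special}
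Call an unframed module $Z$ {\bf special} if it is generated by $Z_0$ and all arrows ending at $0$ act by zero. Put $j_{s+1}=i$.

\begin{lem}
For $1\le k\le s$ there is a special module $N_k$ of dimension $\beta_k$, and the following hold.
\begin{enumerate}
\item[(i)] $\Psi(N_s)=\OO_{C_i}(-2)[1]$, and $N_{k-1}$ is a quotient of $N_k$ for $k\ge2$.
\item[(ii)] Every family $Z$ of special modules of dimension $n\beta_k$ is isomorphic to $N_k\otimes Z_0$.
\item[(iii)] $\Hom(S_{j_{k+1}},N_k)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $N_s=H^1(\RR\otimes\OO_{C_i}(-2))$. For $x\in C_i$, the sequence $0\to\OO(-2)\to\OO(-1)\to\OO_x\to0$ shows that $N_s$ is a quotient of the fibre $\RR_x$. So it is special. For $k\ge2$ and $j=j_k$, the complex $(N_k)_j\to(\tilde N_k)_j\to(N_k)_j$ has Euler characteristic $(\beta_k,\alpha_j)=1$, and its second map is onto. So $N_k$ contains $S_j$, and we put $N_{k-1}=N_k/S_j$.

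Regard the vertex $0$ as a framing. Special modules of dimension $\beta$, with a fixed basis of $Z_0\simeq\C^n$, form a closed subscheme of a quiver variety of finite type. That variety is empty, or smooth and connected of dimension $2n^2-(\beta,\beta)$. For $\beta=n\beta_k$ it is a reduced point, which gives (ii). For $\beta=\beta_k-\alpha_{j_{k+1}}$ the dimension is negative, which gives (iii).
\end{proof}

\subsubsection{}\label{geothm}
\begin{thm}
Let $n,r\ge0$, and assume that $\mu$ and $\mu'=\mu-n\delta-r\alpha_i$ are deep. Let $\Fl$ be the fibre product of
\[
\Hk^{(n)}_{j_1},\ \ldots,\ \Hk^{(n)}_{j_s},\ \Hk^{(n+r)}_i,
\]
starting from $\Mo(\mu)$. Then $\Fl$ and $\Qt^r_{i,n}$ are the same closed subscheme of $\Mo(\mu)\times\Mo(\mu')$. It is empty or has the expected dimension $d(\mu)+d(\mu')$.
\end{thm}
\begin{proof}
By Lemma \ref{gallery} we may regard points of $\Mo(\mu)$ and $\Mo(\mu')$ as modules $V,V'$ or as sheaves $E,E'$. We work with families over an arbitrary base.

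\smallskip
\noindent\emph{Step 1. Both schemes are closed subschemes of the product.}
An inclusion $E'\subset E$ is recovered from the induced map $V'\to V$, which is unique. So the claim holds for $\Qt^r_{i,n}$, since a proper monomorphism is a closed embedding.

A point of $\Fl$ is a sequence of surjections $V'=V^{s+1}\to V^s\to\cdots\to V^0=V$. Put $Z^k=\ker(V^k\to V)$. This is an iterated extension of modules $S_j$. If a fibre of $Z^k$ had a quotient $S_{i'}$ with $i'\in I_0$, then that fibre of $V^k$ would have a stable quotient of weight $\mu-\alpha_{i'}$. This contradicts \eqref{deep}. So $Z^k$ is generated at the vertex $0$. The arrows ending at $0$ vanish, because $\ker(Z^k\to Z^1)$ is the sum of all the other components of $Z^k$. Hence $Z^k$ is special.

By Lemma \ref{special} (ii) and (iii), for $1\le k\le s$ the arrows leaving $j_{k+1}$ define a fibrewise injective map on $Z^k$. So the kernel of $Z^{k+1}\to Z^k$ is the common kernel of these arrows on $Z^{k+1}$. By descending induction, $V'\to V$ determines all the $V^k$.

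\smallskip
\noindent\emph{Step 2. $\Fl\subset\Qt^r_{i,n}$.}
Put $Z=Z^{s+1}$. By Lemma \ref{special} (ii) there is an exact sequence
\begin{equation}\label{ext}
0\to S_i\otimes H\to Z\to N_s\otimes H'\to0,
\end{equation}
where $H$ and $H'$ are vector bundles on the base of ranks $n+r$ and $n$. So $\Psi(Z)$ is the cone of a map $\OO_{C_i}(-2)\otimes H'\to\OO_{C_i}(-1)\otimes H$. By \ref{sheaves} it is also the cone of a map $E'\to E$. On each fibre the latter map is an isomorphism away from $C_i$, hence injective. Therefore $E/E'$ is flat over the base. It is a quotient of $\OO_{C_i}(-1)\otimes H$, so it is an $\OO_{C_i}$-module.

\smallskip
\noindent\emph{Step 3. $\Qt^r_{i,n}\subset\Fl$.}
Put $G=E/E'$. We have an exact sequence of modules
\[
0\to H^0(\RR\otimes G)\to V'\to V\to H^1(\RR\otimes G)\to0 .
\]
The middle map is onto, because $V$ is generated by $W$. Since $\RR_0=\OO$, we get $H^1(G)=0$. So $G$ has the Beilinson resolution on $C_i\simeq\mathbb P^1$,
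\[
0\to\OO(-2)\otimes H^0(G)\to\OO(-1)\otimes H^0(G(1))\to G\to0 .
\]
Applying $\mathrm R\Gamma(\RR\otimes-)$ gives a sequence \eqref{ext} for $Z=\ker(V'\to V)$. Divide $V'$ by the kernels of the maps $Z\to N_k\otimes H'$. The quotients are $\zeta_0$-stable and form a point of $\Fl$.

\smallskip
\noindent\emph{Step 4. The dimension.}
As a fibre product of smooth varieties over smooth varieties, $\Fl$ has dimension at least $d(\mu)+d(\mu')$ at each point. It lies in the fibre product of $\Mo(\mu)$ and $\Mo(\mu')$ over the affine quiver variety. That fibre product has dimension at most $d(\mu)+d(\mu')$ (\cite{N98} Theorem 7.2).
\end{proof}

By \eqref{cov} it follows that, for all weights, $\Qt^r_{i,n}$ is a local complete intersection of dimension $d(\mu)+d(\mu')$ with proper projections, unless it is empty.

\section{Representations on cohomologies and $K$-groups}\label{rep}

Put $\HH_0=\bigoplus_\mu\HH(\Mo(\mu))$ and $\HH_\infty=\bigoplus_\mu\HH(\Mi(\mu))$. In this section we define the operators on these two spaces and the isomorphism between them. Then we combine \S\ref{alg} and \S\ref{geo}.

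For an operator $F=\pm[Z]$ from weight $\mu$ to weight $\mu'$, we put
\[
F^*=\pm(-1)^{d(\mu')-d(\mu)}[{}^tZ].
\]

\subsection{Representation of the quantum affine algebra}\label{nakajima}

On the summand of weight $\mu=\Lambda-v$ put $f_j=\eps(\alpha_j,v)[\Hk_j^{(1)}]$ and $K_j=q^{(\mu,\alpha_j)}$. Put $e_j=f_j^*$. The following is due to Nakajima (\cite{N98}, \cite{N01}) and Varagnolo (\cite{Va}).

\begin{thm}
These operators make $\HH_0$ a $U$-module, and
\[
f_j^{(n)}=\eps(\alpha_j,v)^n[\Hk_j^{(n)}],\qquad e_j^{(n)}=(f_j^{(n)})^*.
\]
In case (H) with $\hbar|_\A=1$, the multiplication by $\chi_j=\ch(\K_j-\V_j)$ satisfies $[e_j,[f_j,\chi_j]]=2\chi_j$.
\end{thm}
\begin{proof}
Our normalization differs from that of the references, and in type $A$ our torus is larger. So we recall the verification. In case (H) we compute with $\A=\T$ and then restrict.

For $j\ne j'$, the products $e_jf_{j'}$ and $f_{j'}e_j$ are given by the same transversal fibre product (\cite{N98} \S9). The ratio of their signs is $\eps(\alpha_j,\alpha_{j'})\eps(\alpha_{j'},\alpha_j)(-1)^{(\alpha_j,\alpha_{j'})}=1$. So they are equal by \eqref{comp}.

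Now fix $j$. Let $\sV$ and $\sK$ be the multisets of Chern roots of $\V_j$ and $\K_j$, written multiplicatively. Put $\ang{x}=c_1(x)$ in case (H) and $\ang{x}=x^{1/2}-x^{-1/2}$ in case (K). When multisets appear inside $\ang{\ }$, we take the product over their elements. The two descriptions in \ref{hecke} and the pushforward formula for Grassmann bundles give, for a tautological class $\varphi(\sV,\sK)$,
\begin{align*}
[\Hk_j^{(n)}]\varphi&=\sum_{S\subset\sV,\,|S|=n}\varphi(\sV-S,\sK+S)\frac{\ang{\hbar\sK/S}}{\ang{(\sV-S)/S}},\\
[{}^t\Hk_j^{(n)}]\varphi&=\sum_{S\subset\sK,\,|S|=n}\varphi(\sV+S,\sK-S)\frac{\ang{\hbar S/\sV}}{\ang{S/(\sK-S)}}.
\end{align*}
(The pushforward formula remains valid for half-integral powers of $\det S$, since both sides are exponential polynomials in the exponent.) By \ref{refl} these formulas determine the operators.

The symmetrization of $\prod_{a<b}\ang{\hbar x_a/x_b}/\ang{x_b/x_a}$ in $n$ variables is $(-1)^{n(n-1)/2}[n]!$. Together with $\eps(\alpha_j,\alpha_j)=-1$, this gives the divided powers.

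Put $m=(\mu,\alpha_j)=|\sK|-|\sV|$. In $[e_j,f_j]\varphi$, the terms which exchange an element of $\sV$ with an element of $\sK$ cancel. What remains is $(-1)^{m-1}\varphi$ times the sum of the residues of
\[
\frac{1}{\ang{\hbar}}\,\frac{\ang{\hbar z/\sV}\ang{\hbar\sK/z}}{\ang{\sV/z}\ang{z/\sK}}
\]
at $z\in\sV\cup\sK$. Residues are taken with respect to $dz/z$ in case (K) and $dc_1(z)$ in case (H). By the residue theorem the sum is $(-1)^{m-1}[m]$. The Serre relations follow from integrability.

In $[f_j,\chi_j]$ each term of $f_j$ is multiplied by $2\,\ch(S)$. So the same computation applies, with an extra factor $2\,\ch(z)$. At $c_1(\hbar)=0$ the sum of the residues becomes $2(-1)^{m-1}\chi_j$.
\end{proof}

\subsection{Operators from Quot schemes}\label{ops}

Define operators on $\HH_\infty$ by
\[
\sF^r_{i,n}=(-1)^{n(r+1)}\eps(\alpha_i,v)^r\,[\Qt^r_{i,n}],\qquad \sE^r_{i,n}=(\sF^r_{i,n})^*,
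\]
and put $\sF^r_i(z)=\sum_n\sF^r_{i,n}z^n$ and $\sE^r_i(z)=\sum_n\sE^r_{i,n}z^{-n}$. We write $\tau_\xi$ also for the pushforward by $\tau_\xi$. On the summand of weight $\mu$, with $m=(\mu,\delta-\alpha_i)$, put
\[
\st_i=\sF^\ell_{i,m}=(-1)^{m(\ell+1)}\eps(\alpha_i,v)^\ell\,\tau_{\alpha_i}.
\]

\begin{prop}
Let $n,r\ge0$, and let $\mu$ and $\mu-n\delta-r\alpha_i$ be deep. Between these two weights,
\[
\sF^r_{i,n}=o(i)^nf_i^{(n+r)}f_{j_s}^{(n)}\cdots f_{j_1}^{(n)},\qquad
\sE^r_{i,n}=o(i)^ne_{j_1}^{(n)}\cdots e_{j_s}^{(n)}e_i^{(n+r)}.
\]
\end{prop}
\begin{proof}
By Theorem \ref{nakajima}, Theorem \ref{geothm} and \eqref{comp}, the first monomial is $[\Qt^r_{i,n}]$ times
\[
\eps(\alpha_i,v+n\beta_s)^{n+r}\prod_{k=1}^s\eps(\alpha_{j_k},v+n\beta_{k-1})^n
=\eps(\alpha_i,v)^r(-1)^{n(r+1)}o(i)^n,
\]
where $\beta_0=0$. The second formula follows by transposing the correspondences.
\end{proof}

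\begin{cor}
Let $d(\mu)\ge0$ and $N\gg0$. On the weight $\mu^N$ we have $Y_{\alpha_i}=o(i)^{(\mu,\delta-\alpha_i)}\st_i$ and $Y=\tau$.
\end{cor}
\begin{proof}
The first equality follows from the proposition and Proposition \ref{mono}. Write $4\rho$ as a sum of simple roots. For $N\gg0$ all the intermediate weights are deep. So $Y_{4\rho}=\pm\tau_{4\rho}$, with a sign which depends only on the weight modulo $2\hat Q$. Squaring removes the sign.
\end{proof}

\subsection{The wall crossing isomorphism}

\subsubsection{}\label{Phi}
On the weight $\mu$ of $\HH_0$ put $\bar R_j=\eps(\alpha_j,v)^{(\mu,\alpha_j)}R_j$. The map
\[
\sigma_{j*}\bar R_j\colon\HH(\Mo(\mu))\longrightarrow\HH(\M_{s_j\zeta_0}(\mu))
\]
crosses one wall. Up to normalization, it is the decategorified form of the equivalences of Cautis, Kamnitzer and Licata \cite{CKL}. Transport these maps by reflection functors to the walls $\gamma_1,\ldots,\gamma_a$ and compose them. The result is
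\[
\Phi_a=(\sigma_{k_1}\cdots\sigma_{k_a})_*\bar R_{k_a}\cdots\bar R_{k_1}\colon\HH(\Mo(\mu))\longrightarrow\HH(\M_{w_a\zeta_0}(\mu)).
\]

If $d(\mu+\gamma_a)<0$, then $\Phi_a=\Phi_{a-1}$. Indeed, on the weight $w_{a-1}^{-1}\mu$ we then have $\bar R_{k_a}=\sigma_{k_a*}^{-1}$, by \eqref{R} and Lemma \ref{hecke}. So $\Phi_a$ is independent of $a\gg0$, and we obtain an isomorphism
\[
\Phi\colon\HH_0\longrightarrow\HH_\infty .
\]
By \eqref{deep}, \emph{$\Phi$ is the identity on deep weights}.

\subsubsection{}\label{diffeo}
Suppose that we are in case (H) and $\hbar|_\A=1$. This covers ordinary cohomology and the $S^1$-equivariant cohomology of \cite{Nag}. Moving the hyper-K\"ahler parameter gives a diffeomorphism between $\Mo(\mu)$ and $\Mi(\mu)$ (\cite{N94}). It is equivariant for the compact form of $\A$. It preserves the tautological bundles, since they are defined on the whole family.

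\begin{prop}
In this situation $\Phi$ is the isomorphism induced by the diffeomorphism.
\end{prop}
\begin{proof}
By \ref{refl} it suffices to show that $\Phi(1)=1$ and that $\Phi$ commutes with every $\ch(\V_j)$.

Let $m=(\mu,\alpha_j)\ge0$. For degree reasons, $e_j1=0$ on the weight $\mu$ and $f_j1=0$ on the weight $s_j\mu$. By \eqref{R}, $\bar R_j1=[\Hk_j^{(m)}]1$ is a nonnegative integer multiple of $1$, and $\bar R_j^{-1}1$ is an integer multiple of $1$. So $\bar R_j1=1$. At $q=1$ we have $R_j^2=(-1)^m$, hence $\bar R_j^2=1$. So $\bar R_j1=1$ also when $m<0$.

The operator $\chi_j$ has weight zero for the adjoint action of $e_j,f_j$, which is locally finite on each $\alpha_j$-string of weights. The relation $[e_j,[f_j,\chi_j]]=2\chi_j$ places it in a sum of three-dimensional representations. Hence $R_j\chi_jR_j^{-1}=-\chi_j$. Moreover $R_j$ commutes with $\ch(\V_{j'})$ for $j'\ne j$, and so with $\ch(\K_j+\V_j)$. Thus $\bar R_j\circ\ch(\V_j)=\ch(\K_j)\circ\bar R_j$.

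So $\bar R_j$ and $\sigma_j^*$ make the same substitution in the tautological classes. Therefore each $\Phi_a$ fixes $1$ and commutes with these classes.
\end{proof}

\subsubsection{}\label{transl}
We return to the general situation.

\begin{prop}
We have $\Phi Y=\tau\Phi$.
\end{prop}
\begin{proof}
Let $p$ be the length of $t_{8\rho}$. Then $\bar R_{k_p}\cdots\bar R_{k_1}=Y$, because the signs in the second half of the word repeat those in the first half. Put
\[
\Sigma=(\sigma_{k_1}\cdots\sigma_{k_p})^{-1}\colon\Mi(\mu)\longrightarrow\Mi(\mu^1).
\]
The periodicity of the word gives $\Phi Y=\Sigma_*\Phi$. It remains to prove $\Sigma^*=\tau^*$. By Corollary \ref{ops} and \ref{Phi}, this holds between the weights $\mu^N$ and $\mu^{N+1}$ for $N\gg0$.

Let $\Theta$ be the free $R(\T)$-module on the symbols $1$ and $V_j$ ($j\in I$). Let $\mathrm{ev}_\mu$ send an element of $\Theta$ to the corresponding class on $\Mi(\mu)$, or to its Chern character in case (H). There are endomorphisms $\sigma,\eta$ of $\Theta$, independent of $\mu$, such that
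\[
\Sigma^*\mathrm{ev}_{\mu^1}=\mathrm{ev}_\mu\,\sigma,\qquad\tau^*\mathrm{ev}_{\mu^1}=\mathrm{ev}_\mu\,\eta,
\]
and $\sigma$ is invertible. For $\Sigma$ this follows from \ref{refl}. For $\tau$, write $\tau E=E(-D)$, where $D$ is compact and effective. Then $\tau^*\V_j=\V_j+\mathrm R\Gamma(D,E\otimes\RR_j)$, and the complex in Theorem \ref{sheaves} expresses the last term linearly in $1$ and the tautological bundles.

For $N\gg0$ we know that $\mathrm{ev}_{\mu^N}(\sigma-\eta)=0$. Pulling back by $\Sigma^N$ gives $\mathrm{ev}_\mu\,\sigma^N(\sigma-\eta)=0$ for all $N\gg0$. Since $\det\sigma$ is a unit, the Cayley-Hamilton theorem expresses the identity as an $R(\T)$-linear combination of such powers of $\sigma$. Hence $\mathrm{ev}_\mu(\sigma-\eta)=0$. So $\Sigma^*$ and $\tau^*$ agree on the tautological bundles, and therefore everywhere by \ref{refl}.
\end{proof}

\begin{rem}
Thus $\Phi$ is the unique linear map which is the identity on deep weights and intertwines $Y$ with $\tau$. In particular it does not depend on the reduced word.
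\end{rem}

\subsection{Main theorem}

\subsubsection{}\label{main}
\begin{thm}
Let $\Gamma$ and $\Lambda$ be arbitrary. In both cases (H) and (K), transport the action of $U$ from $\HH_0$ to $\HH_\infty$ by $\Phi$. Then for every $i\in I_0$
\begin{align*}
\sF^0_i(z)&=P_i(z),&\sF^1_i(z)&=P_i(qz)\,x^-_i(z),\\
\sE^0_i(z)&=P^*_i(z),&\sE^1_i(z)&=x^+_i(z)\,P^*_i(qz),
\end{align*}
and $Y_{\alpha_i}=o(i)^{(\mu,\delta-\alpha_i)}\st_i$ on the weight $\mu$. These formulas determine the action.

In case (H) we have, for every $r\ge0$,
\[
\sF^r_i(z)=P_i(z)\frac{x_i^-(z)^r}{r!},\qquad\sE^r_i(z)=\frac{x_i^+(z)^r}{r!}P^*_i(z).
\]
\end{thm}
\begin{proof}
Fix one coefficient of one of the formulas for $\sF^r_i(z)$ or $\sE^r_i(z)$. It is an equality of maps between two weights $\mu$ and $\mu'=\mu-n\delta-r\alpha_i$. We may assume $d(\mu),d(\mu')\ge0$. If $r=0$ we may assume $n\ge0$.

By Proposition \ref{transl}, $Y$ acts on $\HH_\infty$ as $\tau$. Conjugate the equality by $\tau^N$. By \eqref{cov} and \eqref{Y}, this replaces $(\mu,\mu',n)$ by $(\mu^N,\mu'^N,n+8rN)$ on both sides. For $N\gg0$ both weights are deep, $\Phi$ is the identity on them, and $n+8rN\ge0$. The equality then holds by Proposition \ref{ops} and Theorem \ref{algthm}.

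The formula for $Y_{\alpha_i}$ follows in the same way from Corollary \ref{ops}. Finally, $P_i(z)$ and $P_i^*(z)$ are invertible, so the formulas give all Drinfeld generators.
\end{proof}

\subsubsection{}\label{levelone}
Let $z^{\alpha_i}$ act on the weight $\mu$ by $z^{(\mu,\alpha_i)}$. Since $d(\mu-k\delta)=d(\mu)+k\ell$, the relation \eqref{dual} and its transpose give
\begin{equation}\label{top}
\sF^\ell_i(z)=\sE^0_i(z)\,\st_i\,z^{\ell-\alpha_i},\qquad
\sE^\ell_i(z)=\sF^0_i(z)\,\st_i^{-1}z^{\ell+\alpha_i}.
\end{equation}
Here we used that $\st_i$ commutes with $\sF^0_i(z)$ and $\sE^0_i(z)$.

Let $\Lambda=\Lambda_0$. Every sheaf is then $\OO(\sum\xi_iC_i)$ tensored with the ideal of a finite subscheme of $M$, for a unique $\xi=\sum\xi_i\alpha_i\in Q$. So
\[
\HH_\infty=\Z[Q]\otimes\bigoplus_n\HH(M^{[n]}).
\]
The series $\sF^0_i(z)$ and $\sE^0_i(z)$ act on the second factor by adding and removing points on $C_i$. We have $\st_i([\xi]\otimes u)=\eps(\alpha_i,\xi)[\xi-\alpha_i]\otimes u$. Theorem \ref{main} and \eqref{top} now give the following.

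\begin{cor}
Let $\Lambda=\Lambda_0$. The coefficients of $\sF_i^0(z)$ and $\sE^0_i(z)$ generate a level one action of the quantum Heisenberg algebra on $\bigoplus_n\HH(M^{[n]})$. The isomorphism $\Phi$ intertwines Nakajima's action with the Frenkel-Jing action built from it:
\begin{align*}
\Phi\,x_i^+(z)\,\Phi^{-1}&=\sF_i^0(z)\,\sE^0_i(qz)^{-1}\,\st_i^{-1}z^{1+\alpha_i},\\
\Phi\,x_i^-(z)\,\Phi^{-1}&=\sF_i^0(qz)^{-1}\,\sE^0_i(z)\,\st_i\,z^{1-\alpha_i}.
\end{align*}
\end{cor}

\section{Heisenberg operators on cohomologies}\label{coh}

In this section we are in case (H). We identify the logarithm of $\sF^0_i(z)$ with Baranovsky's operators. The argument adapts the treatment of an embedded curve in \cite{N99} Chapter 9 to correspondences of any rank.

\subsection{Representation of the Heisenberg algebra}

\subsubsection{}
Fix $i$. Let $\ZZ_n\subset\Mi(\mu)\times\Mi(\mu-n\delta)$ be the set of pairs $E\supset E'$ such that $E/E'$ has length $n$ and is set-theoretically supported in $C_i$. Consider the open part where $E$ is locally free along $C_i$. It is stratified by the partition $\lambda$ of $n$ formed by the lengths of $E/E'$ at the points of its support. Let $\ZZ_\lambda$ be the reduced closure of a stratum. The operators of \cite{Ba} attached to $C_i$ are, with our signs,
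\[
\p_i(-n)=-[\ZZ_{(n)}],\qquad\p_i(n)=\p_i(-n)^*\qquad(n>0).
\]

The punctual Quot scheme of length $a\geq1$ quotients of $\OO^{\oplus\ell}$ is irreducible of dimension $\ell a-1$ (\cite{EL}, \cite{Ba}). So $\ZZ_\lambda$ is irreducible of dimension $2d(\mu)+\ell n$. At its general point, $E/E'$ is the structure sheaf of a curvilinear subscheme transversal to $C_i$.

The rest of $\ZZ_n$ has smaller dimension. Indeed, a pair is given by $E^{\vee\vee}$ and by two punctual quotients of it, of lengths $a_x\le a'_x$, at each of finitely many points $x$. The two quotients coincide if $x\notin C_i$. The bundle $E^{\vee\vee}$ depends on $2d(\mu)-2\ell\sum a_x$ parameters. A point $x$, together with its position, contributes at most $\ell(a_x+a_x')$ parameters. It contributes strictly fewer if $x\in C_i$ and $a_x>0$.

The Quot scheme of finite length quotients of a vector bundle on a smooth curve is smooth and irreducible. It follows that $[\Qt^0_{i,n}]=[\ZZ_{(1^n)}]$.

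\subsubsection{}\label{newton}
\begin{prop}
For $n\ge1$ we have
\[
n\,\sF^0_{i,n}=\sum_{m=1}^n\p_i(-m)\,\sF^0_{i,n-m},\qquad n\,\sE^0_{i,n}=\sum_{m=1}^n\sE^0_{i,n-m}\,\p_i(m).
\]
\end{prop}
\begin{proof}
We claim that for $m,k\ge1$, as cycles,
\begin{equation}\label{pieri}
[\ZZ_{(m)}][\ZZ_{(1^k)}]=[\ZZ_{(m+1,1^{k-1})}]+c\,[\ZZ_{(m,1^k)}],
\end{equation}
where $c=k+1$ if $m=1$, and $c=1$ otherwise. The first sum in the proposition then telescopes, and the second formula is the transpose of the first.

The left side of \eqref{pieri} is a top-dimensional cycle on $\ZZ_{m+k}$. So it is a combination of the $[\ZZ_\lambda]$. Take a general point $(E,E')$ of $\ZZ_\lambda$ and put $G=E/E'$. A point of the fibre product over it gives a punctual subsheaf $G'\subset G$ of length $m$ such that $G/G'$ is an $\OO_{C_i}$-module. This forces $\lambda=(m+1,1^{k-1})$ or $\lambda=(m,1^k)$, and there are $1$, respectively $c$, such subsheaves. Each of them does give a point of the fibre product. To see this, move the points of $G/G'$ off $C_i$ along the transversal curves.

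It remains to show that these points have multiplicity one. Near each point of the support choose coordinates $(x,y)$ with $C_i=\{x=0\}$. Consider an infinitesimal deformation inside the fibre product. Each local summand of $G$ remains cyclic under $x$. The function $x$ kills $G/G'$. Its characteristic polynomial on $G'$ is $X^m$, because this holds at every point of the reduced scheme $\ZZ_{(m)}$. So the summand of length $\lambda_a$ is the quotient of the polynomial ring in $x$ by $x^{\lambda_a}$, and $G'$ is determined by $G$.

Given $E$, this summand is specified by the action of $y$ and by the images of the other $\ell-1$ local generators of $E$. These are $\ell\lambda_a$ parameters. Hence the tangent space of the fibre product has dimension at most $2d(\mu)+\ell(m+k)$. The intersection is therefore proper and reduced, and its multiplicity is one (\cite{Fu} Proposition 7.1).
\end{proof}

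\subsection{Main theorem for cohomologies}\label{mainH}

\begin{thm}
Let $\Gamma$ and $\Lambda$ be arbitrary. Take ordinary cohomology, or equivariant cohomology for a subtorus of $\T$ on which $\hbar$ is trivial, in all degrees. Identify $\HH_0$ with $\HH_\infty$ by the diffeomorphism. Then $h_i\otimes t^n$ acts as $\p_i(n)$ for all $n\ne0$, and
\[
\frac{x_i^\pm(z)^\ell}{\ell!}=\exp\Big(\pm\sum_{n>0}\frac{\p_i(-n)}{n}z^n\Big)\exp\Big(\mp\sum_{n>0}\frac{\p_i(n)}{n}z^{-n}\Big)\,\st_i^{\mp1}z^{\ell\pm\alpha_i}.
\]
In particular, for $\Lambda=\Lambda_0$ the diffeomorphism intertwines Nakajima's action of $\hat\g$ with the Frenkel-Kac action.
\end{thm}
\begin{proof}
By Proposition \ref{diffeo} the identification is $\Phi$. By Theorem \ref{main}, the operators $h_{i,\mp m}$ satisfy the recursions of Proposition \ref{newton} in place of $\p_i(\mp m)$. These recursions have a unique solution, so $h_{i,n}=\p_i(n)$. The displayed formula follows from the case $r=\ell$ of Theorem \ref{main} and from \eqref{top}.
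\end{proof}

\begin{rem}
It is known algebraically that $x_i^\pm(z)^\ell$ is a lattice vertex operator on integrable modules of level $\ell$ (Lepowsky and Primc \cite{LP}). The theorem identifies each factor of this vertex operator geometrically.
\end{rem}

\end{document}
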